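\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\xR}{\mathbb{R}}
\newcommand{\xN}{\mathbb{N}}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[A short proof of a nonlinear interpolation theorem]
{A short proof of the nonlinear interpolation theorem for quasilinear flow maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alazard, Burq, Ifrim, Tataru and Zuily showed that a nonlinear map, defined on
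a ball of a generalized Besov space, is continuous at that level of regularity
as soon as it is Lipschitz for a lower norm and tame for a higher one. We give
a one-page proof of their theorem, valid on any open set. To estimate the
$n$-th dyadic block of the image, we truncate the datum at the same level~$n$.
One triangle inequality then bounds this block by a convolution, and this bound
yields both the mapping property and the continuity. The argument needs no
telescoping series, no convergence theorem for regularized solutions and no
interpolation inequality.
\end{abstract}

\maketitle

\section{Introduction}

Lions~\cite{Lions}, Peetre~\cite{Peetre} and Tartar~\cite{Tartar} observed that
real interpolation applies to nonlinear maps which are Lipschitz at one
endpoint and bounded at the other. Bona and Scott~\cite{BonaScott} added a
continuity statement, for use on the Korteweg--de Vries equation. These results
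do not directly cover quasilinear flows, whose lifespan and Lipschitz constant
depend on the intermediate norm of the data. A theorem adapted to that
situation was found by Alazard, Burq, Ifrim, Tataru and Zuily~\cite{ABITZ}; see
\cite{ASY} for an application to a free boundary problem.

The purpose of this note is to give a much shorter proof of the main theorem
of~\cite{ABITZ}, in its full generality. The statement requires some notation
and is postponed to Section~\ref{S:2} (Theorem~\ref{T:main}). Here is what it
says about flow maps in the Sobolev spaces $H^\sigma=H^\sigma(\xR^d)$. We fix
$T>0$, abbreviate $L^\mu((0,T);H^\sigma)$ to $L^\mu H^\sigma$, and set
$H^{+\infty}=\bigcap_\sigma H^\sigma$ and
$H^{-\infty}=\bigcup_\sigma H^\sigma$, the latter with the inductive limit
topology.

\begin{theorem}[Continuity of the flow map]\label{T:flow}
Let $2\le\mu\le+\infty$ and $s_0<s<s_1$, and let $U$ be an open subset of
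$H^s$. Suppose that $\Phi\colon U\to L^\mu H^{s_0}$ satisfies, for some
constants $C_0$ and $C_1$,
\begin{alignat}{2}
\norm{\Phi(v)-\Phi(w)}_{L^\mu H^{s_0}}&\le C_0\norm{v-w}_{H^{s_0}}
\qquad&&(v,w\in U),\label{flow0}\\
\norm{\Phi(v)}_{L^\mu H^{s_1}}&\le C_1\norm{v}_{H^{s_1}}
&&(v\in U\cap H^{+\infty}).\label{flow1}
\end{alignat}
Then the following statements hold.
\begin{enumerate}[i)]
\item $\Phi$ maps $U$ continuously into $L^\mu H^s$.
\item For every $v\in U$, the Littlewood--Paley blocks of $\Phi(v)$ satisfy
\[
\sum_{j\ge0}\norm{\Delta_j\Phi(v)}_{L^\mu H^s}^2<+\infty.
\]
\item If $\mu=+\infty$, $v\in U$ and $\Phi(v)\in C^0([0,T];H^{-\infty})$, then
$\Phi(v)\in C^0([0,T];H^s)$.
\end{enumerate}
\end{theorem}

\begin{remark}
When $U$ is a ball, this is \cite[Theorem~1]{ABITZ}. For $s<\sigma<s_1$, the
set $U\cap H^\sigma$ is open in $H^\sigma$, so the three conclusions also hold
on this set with $\sigma$ in place of~$s$.
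\end{remark}

Let us explain where the simplification comes from. Write $P_nv$ for the
truncation of $v$ at frequency $2^n$. The proof in~\cite{ABITZ}, which is the
only one we know of, follows the frequency envelope method presented
in~\cite{IT}. It takes two reductions and six lemmas. Every block $\Delta_m$ of
every increment $\Phi(P_{n+1}v)-\Phi(P_nv)$ is estimated, and these two-index
bounds are summed in a telescoping series to show that $\Phi(P_nv)$ converges
to $\Phi(v)$ at regularity~$s$. An interpolation inequality shows that each map
$\Phi\circ P_n$ is continuous, and a $3\varepsilon$-argument passes to the
limit.

We use $P_nv$ for one purpose only, which is to estimate the single block of
index~$n$:
\begin{equation}\label{split}
\Delta_n\Phi(v)=\Delta_n\big(\Phi(v)-\Phi(P_nv)\big)+\Delta_n\Phi(P_nv).
\end{equation}
The Lipschitz bound controls the first term by the frequencies of $v$ above
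$2^n$, and the tame bound controls the second by those below. Hence the high
frequencies of $\Phi(v)$ are small when $v$ is close to a given point. The low
frequencies are Lipschitz in $v$ by assumption, and continuity follows.

These ideas have well-known antecedents. Splitting $\Phi(v)$ at a smooth
approximation of $v$ that depends on the scale is how the $K$-functional is
estimated in classical nonlinear interpolation~\cite{Peetre,Tartar}, and
\eqref{split} is a blockwise form of that device. The comparison with solutions
issued from regularized data goes back to Bona and Smith~\cite{BonaSmith}. Our
majorant~\eqref{defc} is a frequency envelope in the sense of Tao~\cite{Tao},
although we use only that it is a convolution. Deducing continuity from a weak
difference estimate and a control of the high frequencies is common in
dispersive equations; see for instance Koch and Tzvetkov~\cite{KT}. The
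functional setting, the truncations (after Hamilton~\cite{Hamilton}) and the
way Theorem~\ref{T:flow} is deduced from Theorem~\ref{T:main} are taken
from~\cite{ABITZ}. Our contribution is the observation that the diagonal
splitting~\eqref{split}, used for large $n$ only, is compatible with the local
hypotheses and proves the whole theorem. No result from these works is used
below.

\medskip
\noindent\textbf{Plan of the paper.}
Section~\ref{S:2} contains the definitions and the statement of
Theorem~\ref{T:main}. Its entire proof is in
\S\S\ref{S:moll}--\ref{S:cont}. Section~\ref{S:4} derives
Theorem~\ref{T:flow}, with the help of standard facts collected in the
appendix.

\section{Main result}\label{S:2}

\subsection{Generalized Besov spaces}
We recall the setting of~\cite[Section~2]{ABITZ}. A \emph{pseudo-norm} on a
vector space $E$ is a function $\norm{\cdot}_E\colon E\to[0,+\infty)$ that
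vanishes exactly at the origin and satisfies $\norm{-x}_E=\norm{x}_E$ and
$\norm{x+y}_E\le\norm{x}_E+\norm{y}_E$. We give $E$ the distance
$\norm{x-y}_E$. Neither homogeneity nor completeness is required.

To treat all exponents at once, we set $\lambda^p=\ell^p(\xN)$ for
$1\le p<+\infty$ and $\lambda^\infty=c_0(\xN)$. In every case $\lambda^p$ is a
Banach space for the $\ell^p$ norm, and
\begin{equation}\label{tails}
\lim_{N\to+\infty}\norm{(x_n)_{n>N}}_{\ell^p}=0\qquad(x\in\lambda^p).
\end{equation}

\begin{definition}
Let $\sigma\in\xR$ and $p\in[1,+\infty]$. For any sequence $f=(f_k)_{k\in\xN}$
in $E$, put
\[
\norm{f}_{\Sigma^\sigma_p}
=\big\lVert(2^{k\sigma}\norm{f_k}_E)_{k\in\xN}\big\rVert_{\ell^p}
\in[0,+\infty].
\]
The space $\Sigma^\sigma_p(E)$ consists of the sequences $f$ for which
$(2^{k\sigma}\norm{f_k}_E)_{k\in\xN}\in\lambda^p$.
\end{definition}

Summing a geometric series gives
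\begin{equation}\label{embed}
\norm{f}_{\Sigma^\sigma_1}
\le(1-2^{\sigma-\sigma'})^{-1}\norm{f}_{\Sigma^{\sigma'}_p}
\qquad(\sigma<\sigma').
\end{equation}

\begin{definition}\label{D:scale}
Let $a\in\xR$ and $q\in[1,+\infty]$. Let $(X^\sigma)_{\sigma\ge a}$ be
pseudo-normed spaces such that $X^{\sigma'}\subset X^\sigma$ and
$\norm{\cdot}_{X^\sigma}\le\norm{\cdot}_{X^{\sigma'}}$ for
$\sigma\le\sigma'$. They form a \emph{scale of type $(q,E)$} if there are
linear maps $L\colon X^a\to\Sigma^a_q(E)$ and $R\colon\Sigma^a_q(E)\to X^a$,
and constants $C(\sigma)$, such that for all $\sigma\ge a$:
\begin{enumerate}[({A}1)]
\item $RL$ is the identity of $X^a$;
\item $\norm{LRf}_{\Sigma^\sigma_1}\le C(\sigma)\norm{f}_{\Sigma^\sigma_1}$
for $f\in\Sigma^\sigma_1(E)$;
\item $L$ maps $X^\sigma$ into $\Sigma^\sigma_q(E)$ and $R$ maps
$\Sigma^\sigma_q(E)$ into $X^\sigma$, with
\[
\norm{Lv}_{\Sigma^\sigma_q}\le C(\sigma)\norm{v}_{X^\sigma},\qquad
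\norm{Rf}_{X^\sigma}\le C(\sigma)\norm{f}_{\Sigma^\sigma_q}.
\]
\end{enumerate}
\end{definition}

\begin{notation}
For $v\in X^a$, we write $L_kv$ for the $k$-th term of $Lv$, and
\[
\norm{v}_{X^\sigma_p}=\norm{Lv}_{\Sigma^\sigma_p}\in[0,+\infty].
\]
The space of smooth elements is
$X^\infty_1=R\big(\bigcap_\sigma\Sigma^\sigma_1(E)\big)$. By (A3), it is
contained in every $X^\sigma$. The letters $L$ and $R$ are used for all scales.
\end{notation}

The basic example is the Besov scale $B^\sigma_{p,q}(\xR^d)$ with $q<+\infty$,
for which $E=L^p(\xR^d)$ and $L_k=\Delta_k$. The spaces $\Sigma^\sigma_q(E)$
themselves form a scale, with $L=R=I$ and any~$a$.

\subsection{Nonlinear interpolation}

\begin{theorem}\label{T:main}
Let $E$ and $F$ be pseudo-normed spaces, $q\in[1,+\infty]$ and
$a\le s_0<s<s_1$. Let $(X^\sigma)_{\sigma\ge a}$ be a scale of type $(q,E)$
and $(Y^\sigma)_{\sigma\ge a}$ a scale of type $(q,F)$. Let $U$ be an open
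subset of $X^s$. Suppose that $\Phi\colon U\to Y^a$ satisfies, for some
constants $C_0$ and $C_1$, the weak Lipschitz and tame estimates
\begin{alignat}{2}
\norm{\Phi(v)-\Phi(w)}_{Y^{s_0}_\infty}&\le C_0\norm{v-w}_{X^{s_0}_1}
\qquad&&(v,w\in U),\label{lip}\\
\norm{\Phi(v)}_{Y^{s_1}_\infty}&\le C_1\norm{v}_{X^{s_1}_1}
&&(v\in U\cap X^\infty_1).\label{tame}
\end{alignat}
Then $\Phi(U)\subset Y^s$, and $\Phi\colon U\to Y^s$ is continuous.
\end{theorem}

\begin{remark}
$i)$ The main theorem of~\cite{ABITZ} (Theorem~18 there) is the case where $U$
is a ball centered at the origin and $\Phi$ takes its values in
$Y^{s_0}\subset Y^a$. Its version for sequences \cite[Theorem~20]{ABITZ} is
obtained with $L=R=I$ and $a<s_0$.

$ii)$ The statement contains its extension to the indices $s<\sigma<s_1$,
because $U\cap X^\sigma$ is open in $X^\sigma$. For spaces of sequences one can
also change the exponent $q$, because $U\cap\Sigma^\sigma_p(E)$ is open in
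$\Sigma^\sigma_p(E)$ for every $p$, by~\eqref{embed}.

$iii)$ Tartar's theorem also has a local form, but for sets that are open in
the \emph{weak} space; see \cite[Theorem~1]{Tartar} and the account
in~\cite[Section~1]{KSST}. It does not apply here: a ball of $H^s$, for
example, has empty interior in $H^{s_0}$.
\end{remark}

In applications, the Lipschitz estimate is often known only for smooth data.

\begin{proposition}\label{P:smooth}
If each map $L_n\Phi\colon U\to F$ is continuous, then in
Theorem~\ref{T:main} it suffices to assume~\eqref{lip} for
$v,w\in U\cap X^\infty_1$.
\end{proposition}

This corresponds to \cite[Proposition~22]{ABITZ}, whose proof uses the
continuity of $\Phi$ into the weak space and, in addition, that $F$ is a Banach
space. Some continuity assumption is needed, since otherwise nothing would
constrain $\Phi$ outside $X^\infty_1$.

\section{Proof of the main result}\label{S:3}

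We fix $u\in U$, and show that $\Phi(u)\in Y^s$ and that $\Phi$ is continuous
at~$u$. The constants implicit in $\les$ depend only on $s_0,s,s_1,C_0,C_1$ and
the two scales.

\subsection{Friedrichs' mollifiers}\label{S:moll}
Set $S_nf=(f_0,\dots,f_n,0,0,\dots)$ and $P_n=RS_nL$. For $v\in X^s$ we have
$P_nv\in X^\infty_1$ and, by (A1), $v-P_nv=R(I-S_n)Lv$. Thus (A2) gives
\begin{equation}\label{moll}
\norm{v-P_nv}_{X^{s_0}_1}\les\sum_{k>n}2^{ks_0}\norm{L_kv}_E,\qquad
\norm{P_nv}_{X^{s_1}_1}\les\sum_{k\le n}2^{ks_1}\norm{L_kv}_E.
\end{equation}
Moreover, since $P_nv-u=P_n(v-u)-(u-P_nu)$, it follows from (A3) that
\begin{equation}\label{approx}
\norm{P_nv-u}_{X^s}\les\norm{v-u}_{X^s}+\norm{(I-S_n)Lu}_{\Sigma^s_q}.
\end{equation}
The last term tends to $0$ by~\eqref{tails}. As $U$ is open, there are a
neighborhood $V\subset U$ of $u$ and an integer $N_0$ such that $P_nv\in U$ for
all $v\in V$ and all $n\ge N_0$.

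\subsection{Interpolation}\label{S:interp}
Let $\kappa=\min(s-s_0,s_1-s)>0$. For $v\in X^s$, set
\begin{equation}\label{defc}
c_n(v)=\sum_{k\in\xN}2^{-\kappa|n-k|}\,2^{ks}\norm{L_kv}_E.
\end{equation}
The sequence $c(v)$ is the sum over $j\in\mathbb{Z}$ of $2^{-\kappa|j|}$ times
the shift by $j$, padded with zeros, of
$(2^{ks}\norm{L_kv}_E)_{k}\in\lambda^q$. This series converges normally in
$\lambda^q$, whence Young's inequality
\begin{equation}\label{young}
c(v)\in\lambda^q,\qquad \norm{c(v)}_{\ell^q}\les\norm{v}_{X^s}.
\end{equation}

Now let $v\in V$ and $n\ge N_0$. We write
$\Phi(v)=(\Phi(v)-\Phi(P_nv))+\Phi(P_nv)$ and look at the block of index~$n$.
By \eqref{lip}, \eqref{tame} and~\eqref{moll},
\begin{equation}\label{key}
\begin{aligned}
2^{ns}\norm{L_n\Phi(v)}_F
&\le 2^{n(s-s_0)}\norm{\Phi(v)-\Phi(P_nv)}_{Y^{s_0}_\infty}
 +2^{n(s-s_1)}\norm{\Phi(P_nv)}_{Y^{s_1}_\infty}\\
&\les\sum_{k>n}2^{-(k-n)(s-s_0)}2^{ks}\norm{L_kv}_E
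 +\sum_{k\le n}2^{-(n-k)(s_1-s)}2^{ks}\norm{L_kv}_E\\
&\le c_n(v).
\end{aligned}
\end{equation}
Membership in $\lambda^q$ does not depend on the first $N_0$ terms, so
\eqref{young} and~\eqref{key} show that $L\Phi(v)\in\Sigma^s_q(F)$. Therefore
$\Phi(v)=RL\Phi(v)\in Y^s$ for all $v\in V$, and in particular for $v=u$.

\subsection{Continuity}\label{S:cont}
Let $v\in V$ and $N\ge N_0$. For $n\le N$ we use~\eqref{lip}. For $n>N$ we
apply~\eqref{key} to $v$ and to $u$, and note that
$c_n(v)\le c_n(v-u)+c_n(u)$. This gives
\[
2^{ns}\norm{L_n(\Phi(v)-\Phi(u))}_F\les
\begin{cases}
2^{n(s-s_0)}\norm{v-u}_{X^{s_0}_1}&\text{if }n\le N,\\[.5ex]
c_n(v-u)+c_n(u)&\text{if }n>N.
\end{cases}
\]
Taking $\ell^q$ norms and using (A1), (A3) and~\eqref{young}, we obtain
\begin{equation}\label{final}
\norm{\Phi(v)-\Phi(u)}_{Y^s}\les
2^{N(s-s_0)}\norm{v-u}_{X^{s_0}_1}+\norm{v-u}_{X^s}
+\norm{(c_n(u))_{n>N}}_{\ell^q}.
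\end{equation}
The last term does not depend on $v$, and it is as small as we wish for $N$
large, by \eqref{young} and~\eqref{tails}. Once $N$ is fixed, the first two
terms tend to $0$ as $v\to u$ in $X^s$, because
$\norm{v-u}_{X^{s_0}_1}\les\norm{v-u}_{X^s}$ by~\eqref{embed} and (A3).
Theorem~\ref{T:main} is proved.\qed

\begin{remark}
The one auxiliary estimate, Young's inequality, is itself a special case of the
theorem. Take $E=F=\xR$, $L=R=I$, $a<s_0=s-\kappa$ and $s_1=s+\kappa$. The
linear map $\Phi(f)_n=2^{-ns}\sum_k2^{-\kappa|n-k|}2^{ks}f_k$ satisfies
\eqref{lip} and~\eqref{tame} with $C_0=C_1=1$, and its continuity on
$\Sigma^s_q(\xR)$ amounts to~\eqref{young}. The proof thus reduces the general
theorem to a linear, scalar instance of it.
\end{remark}

\subsection{Proof of Proposition~\ref{P:smooth}}
Let $v,w\in U$. By~\eqref{approx}, applied at each of these points,
$P_mv\to v$ and $P_mw\to w$ in $X^s$. For large $m$, both therefore lie in
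$U\cap X^\infty_1$, so that for every $n$,
\[
2^{ns_0}\norm{L_n\Phi(P_mv)-L_n\Phi(P_mw)}_F
\le C_0\norm{P_mv-P_mw}_{X^{s_0}_1}.
\]
Let $m\to+\infty$, using the continuity of $L_n\Phi$ on the left and the bound
$\norm{\cdot}_{X^{s_0}_1}\les\norm{\cdot}_{X^s}$ on the right. Taking the
supremum over $n$ then gives~\eqref{lip}.\qed

\section{Proof of Theorem~\ref{T:flow}}\label{S:4}

Take $q=2$, $a=s_0-1$, $E=L^2(\xR^d)$, $F=L^\mu((0,T);L^2(\xR^d))$ and
$L_j=\Delta_j$. Let $X^\sigma=H^\sigma$, and let $Y^\sigma$ be the
Chemin--Lerner space~\cite{CL}
\begin{equation}\label{defY}
Y^\sigma=\{g\in L^\mu H^\sigma\,;\,Lg\in\Sigma^\sigma_2(F)\},\qquad
\norm{g}_{Y^\sigma}=\norm{Lg}_{\Sigma^\sigma_2}.
\end{equation}
By Lemma~\ref{L:LP} in the appendix, these are scales of types $(2,E)$ and
$(2,F)$. We have $X^\infty_1\subset H^{+\infty}$, and~\eqref{LP1} implies
\[
\norm{v}_{H^\sigma}\les\norm{Lv}_{\Sigma^\sigma_1},\qquad
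\norm{Lg}_{\Sigma^\sigma_\infty}\les\norm{g}_{L^\mu H^\sigma}.
\]
The second inequality and~\eqref{embed} show that $L^\mu H^{s_0}\subset Y^a$,
so $\Phi$ takes its values in $Y^a$. The two inequalities together turn
\eqref{flow0} and~\eqref{flow1} into \eqref{lip} and~\eqref{tame}. By
Theorem~\ref{T:main}, $\Phi$ maps $U$ continuously into $Y^s$. This proves
$i)$, because $Y^s$ embeds continuously in $L^\mu H^s$ (Lemma~\ref{L:LP}). It
also proves $ii)$, because
$\norm{\Delta_jg}_{L^\mu H^s}\les2^{js}\norm{\Delta_jg}_F$.

For $iii)$, put $g=\Phi(v)$. Each $\Delta_j$ is bounded from every $H^\sigma$
to $H^s$, so $\Delta_jg\in C^0([0,T];H^s)$. Since $g\in Y^s$,
Lemma~\ref{L:LP} shows that the partial sums of $\sum_j\Delta_jg$ form a Cauchy
sequence in $L^\infty H^s$, and hence in $C^0([0,T];H^s)$. At each time $t$
they converge to $g(t)$ as distributions. Therefore
$g\in C^0([0,T];H^s)$.\qed

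\appendix

\section{Littlewood--Paley decompositions}

Choose $\psi\in C^\infty_0(\xR^d;[0,1])$ equal to $1$ for $|\xi|\le3/4$ and to
$0$ for $|\xi|\ge1$. Set $\Delta_{-1}=0$, $\Delta_0=\psi(D)$ and
\[
\Delta_j=\psi(2^{-j}D)-\psi(2^{1-j}D)\quad(j\ge1),\qquad
\widetilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}\quad(j\ge0).
\]
The symbols of the $\Delta_j$ are nonnegative and add up to $1$. The symbol of
$\Delta_j$ is supported where $1+|\xi|\approx2^j$, and those of $\Delta_j$ and
$\Delta_k$ have disjoint supports if $|j-k|\ge2$. In particular
$\widetilde\Delta_j\Delta_j=\Delta_j$. For $v\in H^\sigma$ and for any finitely
supported sequence $(f_j)$ in $L^2$, Plancherel's theorem gives, with constants
depending on $\sigma$,
\begin{align}
\norm{v}_{H^\sigma}^2
&\approx\sum_j2^{2j\sigma}\norm{\Delta_jv}_{L^2}^2,\label{LP1}\\
\Big\lVert\sum_j\widetilde\Delta_jf_j\Big\rVert_{H^\sigma}^2
&\les\sum_j2^{2j\sigma}\norm{f_j}_{L^2}^2.\label{LP2}
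\end{align}

\begin{lemma}\label{L:LP}
Let $2\le\mu\le+\infty$, and let $E$ and $F$ be as in Section~\ref{S:4}. With
$Lv=(\Delta_jv)_{j\in\xN}$ and $Rf=\sum_j\widetilde\Delta_jf_j$, the spaces
$H^\sigma$ form a scale of type $(2,E)$, and the spaces~\eqref{defY} form a
scale of type $(2,F)$. Moreover, for $g\in Y^\sigma$, the series
$\sum_j\Delta_jg$ converges to $g$ in $L^\mu H^\sigma$, and
$\norm{g}_{L^\mu H^\sigma}\les\norm{g}_{Y^\sigma}$.
\end{lemma}

\begin{proof}
Given a finitely supported sequence in $F$, apply~\eqref{LP2} at each time and
use the triangle inequality in $L^{\mu/2}(0,T)$. This yields
\begin{equation}\label{LP3}
\Big\lVert\sum_j\widetilde\Delta_jf_j\Big\rVert_{L^\mu H^\sigma}^2
\les\sum_j2^{2j\sigma}\norm{f_j}_F^2.
\end{equation}
By \eqref{LP2} and~\eqref{LP3}, the series defining $Rf$ converges in
$H^\sigma$ if $f\in\Sigma^\sigma_2(E)$, and in $L^\mu H^\sigma$ if
$f\in\Sigma^\sigma_2(F)$, and its sum obeys the same bounds. The identity
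$\widetilde\Delta_j\Delta_j=\Delta_j$ gives (A1), and the choice $f=Lg$ then
gives the last assertion of the lemma. Finally, in the norm of $E$ or of $F$,
\[
\norm{\Delta_kRf}\le\sum_{|j-k|\le2}\norm{f_j}.
\]
So $LR$ is bounded on $\Sigma^\sigma_1$, which is (A2), and on
$\Sigma^\sigma_2$. The latter fact, together with \eqref{LP1}
and~\eqref{defY}, gives (A3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABITZ}
T.~Alazard, N.~Burq, M.~Ifrim, D.~Tataru and C.~Zuily,
\emph{Nonlinear interpolation and the flow map for quasilinear equations},
arXiv:2410.06909 (2024).

\bibitem{ASY}
T.~Alazard, C.~Shao and H.~Yang,
\emph{Global well-posedness of a 2D fluid-structure interaction problem with
free surface}, arXiv:2504.00213 (2025).

\bibitem{BonaScott}
J.~Bona and R.~Scott,
\emph{Solutions of the Korteweg--de Vries equation in fractional order Sobolev
spaces}, Duke Math. J. \textbf{43} (1976), 87--99.

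\bibitem{BonaSmith}
J.~L.~Bona and R.~Smith,
\emph{The initial-value problem for the Korteweg--de Vries equation},
Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975), 555--601.

\bibitem{CL}
J.-Y.~Chemin and N.~Lerner,
\emph{Flot de champs de vecteurs non lipschitziens et \'equations de
Navier--Stokes}, J. Differential Equations \textbf{121} (1995), 314--328.

\bibitem{Hamilton}
R.~S.~Hamilton,
\emph{The inverse function theorem of Nash and Moser},
Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 65--222.

\bibitem{IT}
M.~Ifrim and D.~Tataru,
\emph{Local well-posedness for quasilinear problems: a primer},
Bull. Amer. Math. Soc. (N.S.) \textbf{60} (2023), 167--194; arXiv:2008.05684.

\bibitem{KSST}
T.~Kappeler, A.~Savchuk, A.~Shkalikov and P.~Topalov,
\emph{Interpolation of nonlinear maps}, arXiv:1405.4253 (2014).

\bibitem{KT}
H.~Koch and N.~Tzvetkov,
\emph{On the local well-posedness of the Benjamin--Ono equation in
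$H^s(\xR)$}, Int. Math. Res. Not. (2003), no.~26, 1449--1464.

\bibitem{Lions}
J.-L.~Lions,
\emph{Interpolation lin\'eaire et non lin\'eaire et r\'egularit\'e},
Symposia Math. \textbf{7} (1971), 443--458.

\bibitem{Peetre}
J.~Peetre,
\emph{Interpolation of Lipschitz operators and metric spaces},
Mathematica (Cluj) \textbf{12} (1970), 325--334.

\bibitem{Tao}
T.~Tao,
\emph{Global regularity of wave maps. II. Small energy in two dimensions},
Comm. Math. Phys. \textbf{224} (2001), 443--544.

\bibitem{Tartar}
L.~Tartar,
\emph{Interpolation non lin\'eaire et r\'egularit\'e},
J. Funct. Anal. \textbf{9} (1972), 469--489.

\end{thebibliography}

\end{document}
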